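\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{maintheorems}{Main Theorems}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Jonsson}{J\'onsson}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\set}[1]{\{\,{#1}\,\}}

\title{J\'onsson modules and semigroups without the GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite algebra is \Jonsson\ if each of its proper subalgebras has smaller cardinality. Oman proved from the generalized continuum hypothesis that no \Jonsson\ module over a commutative ring is larger than the ring, and he asked whether this is provable in \ZFC. We prove that it is. Over an arbitrary ring $R$, we obtain the sharp bound $|R|^+$. We also weaken the hypothesis of McKenzie's theorem that under the \GCH\ every \Jonsson\ semigroup is a group: the conclusion holds in \ZFC\ at $\aleph_\omega$, and at every cardinal that is not a limit of singular cardinals, and a counterexample of any size would imply that $0^\sharp$ exists.
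\end{abstract}

\maketitle

\section{Introduction}

Do the basic structure theorems for \Jonsson\ modules and \Jonsson\ semigroups depend on cardinal arithmetic? Recall that an infinite algebra is \emph{\Jonsson} if it has no proper subalgebra of its own cardinality. Under the generalized continuum hypothesis it is known that (1) a \Jonsson\ module over a commutative ring is never larger than the ring, and (2) every \Jonsson\ semigroup is a group. In this article we remove the hypothesis from the first theorem altogether. We do not remove it altogether from the second, but we show that no failure of the \GCH\ obtainable without large cardinals can affect the conclusion.

\Jonsson\ modules were introduced by Gilmer and Heinzer~\cite{GH}. Familiar examples are the Pr\"ufer groups $\mathbb Z(p^\infty)$, as $\mathbb Z$-modules, and the infinite fields, as modules over themselves. Following Oman, we say that an $R$-module $M$ is \emph{large} if $|M|>|R|$. The Pr\"ufer groups are also \Jonsson\ semigroups. Uncountable \Jonsson\ groups were first constructed by Shelah~\cite{ShelahKurosh}, and Corson~\cite{Corson} has shown that they exist in every cardinality carrying a \Jonsson\ algebra in a countable language. The two theorems that concern us are the following.

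\begin{theorem}\label{Theorem.Known}\
\begin{enumerate}
 \item {\rm(Oman~\cite{Oman2009})} Over a commutative ring, there is no large \Jonsson\ module whose cardinality is regular or a strong limit.
 \item {\rm(McKenzie~\cite{McKenzie}; see also~\cite{Coleman})} A \Jonsson\ semigroup is a group if its cardinality has uncountable cofinality or is a strong limit.
\end{enumerate}
In particular, under the \GCH\ both conclusions hold in every cardinality.
\end{theorem}

Oman asked whether the nonexistence of large \Jonsson\ modules over commutative rings can be proved in \ZFC; see~\cite{Oman2009} and the survey~\cite{Oman2014}. To see where the difficulty lies, suppose that $R$ is countable and that $|M|=\aleph_\omega<2^{\aleph_0}$. One would like to find a large proper submodule by applying the pigeonhole principle to annihilators, or to a homomorphism into the injective hull of a simple module. But there may be continuum many annihilators, and the hull may have size continuum. The situation for semigroups is similar, since $\aleph_\omega$ many elements can all act differently on a countable ideal.

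Bounds in \ZFC\ are known for certain other kinds of algebras. Kearnes and Oman~\cite{KO} determined the possible sizes of unary \Jonsson\ algebras. DuBeau~\cite{DuBeau} proved that a \Jonsson\ algebra in a language of infinite size $\rho$ has size at most $\rho^+$ if its lattice of subalgebras is distributive, and that its size has cofinality at most $2^{\rho^+}$ if it lies in a residually small variety. Neither result decides Oman's question, since submodule lattices need not be distributive and the troublesome cardinals are those of small cofinality.

We shall prove the following in \ZFC.

\begin{maintheorems}\
\begin{enumerate}
 \item There is no large \Jonsson\ module over a commutative ring, and none over a left Noetherian ring.
 \item Every \Jonsson\ module over an arbitrary ring $R$ has size at most $|R|^+$. This bound is attained for rings of every infinite cardinality.
 \item If $\kappa$ is not a limit of singular cardinals, for example if $\kappa=\aleph_\omega$, then every \Jonsson\ semigroup of size $\kappa$ is a group.
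 \item If $0^\sharp$ does not exist, or if the proper forcing axiom holds, then every \Jonsson\ semigroup is a group.
\end{enumerate}
\end{maintheorems}

Statement (1), which answers Oman's question, is theorem~\ref{Theorem.NoLarge}, and statement (2) combines theorems~\ref{Theorem.ModuleBound} and~\ref{Theorem.Sharp}. Statements (3) and (4) are part of theorem~\ref{Theorem.Groups}. They follow from theorem~\ref{Theorem.Semigroups}, which isolates the one configuration of cardinals that our argument for semigroups does not exclude.

\section{Chains, stationary sets and other background}

Rings are associative with identity, and modules are unital left modules. We use the standard facts that every module embeds into an injective module and that, by Baer's criterion, an $R$-module $E$ is injective just in case every homomorphism from a left ideal into $E$ extends to $R$; see~\cite[\S3]{Lam}.

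Every proper subalgebra of a \Jonsson\ algebra is smaller than the whole. The following elementary observation therefore shows that the cardinality of the algebra dictates the cofinality of any chain of proper subalgebras exhausting it.

\begin{lemma}\label{Lemma.Chain}
Suppose that $A$ is a set of infinite cardinality $\kappa$, that $\theta$ is an infinite regular cardinal, and that $A=\bigcup_{\alpha<\theta}A_\alpha$ is the union of a nondecreasing chain of sets of size less than $\kappa$. Then $\cf(\kappa)=\theta$.
\end{lemma}

\begin{proof}
Certainly $\cf(\kappa)\leq\theta$. Also $\theta\leq\kappa$, since otherwise the regularity of $\theta$ would give $A=A_\alpha$ for some $\alpha$. Suppose that $\cf(\kappa)<\theta$. Then $\kappa$ is singular and $\theta<\kappa$. Fix cardinals $\kappa_i<\kappa$, for $i<\cf(\kappa)$, with supremum $\kappa$. If for every $i$ there were $\alpha_i$ with $|A_{\alpha_i}|\geq\kappa_i$, then $\alpha=\sup_i\alpha_i$ would be less than $\theta$ and $A_\alpha$ would have size $\kappa$. So there is $i$ such that $|A_\alpha|<\kappa_i$ for all $\alpha$. But then $|A|\leq\theta\cdot\kappa_i<\kappa$, a contradiction.
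\end{proof}

For semigroups we shall need small families of sets that include a closed set for any given countable collection of functions. For infinite cardinals $\theta<\lambda$, let $[\lambda]^{\leq\theta}$ be the collection of subsets of $\lambda$ of size at most $\theta$. A family $\mathcal F\subseteq[\lambda]^{\leq\theta}$ is \emph{cofinal} if every member of $[\lambda]^{\leq\theta}$ is contained in a member of $\mathcal F$. It is \emph{club} if in addition it is closed under unions of chains of length at most $\theta$, and it is \emph{stationary} if it meets every club. The members of $[\lambda]^{\leq\theta}$ that contain a given point and are closed under countably many given functions $\lambda\to\lambda$ form a club, and so every stationary family includes such a set. We write
$$u(\lambda,\theta)=\cf\bigl([\lambda]^{\leq\theta},\subseteq\bigr)$$
for the least size of a cofinal family.

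\begin{theorem}[Shelah~{\cite[\S2]{ShelahAdvances}}]\label{Theorem.Shelah}
For all infinite cardinals $\theta<\lambda$, there is a stationary subset of $[\lambda]^{\leq\theta}$ of size $u(\lambda,\theta)$.
\end{theorem}

Of course $u(\lambda,\theta)\leq\lambda^\theta$. The advantage of the numbers $u(\lambda,\theta)$ is that they are much harder to increase than the values of the continuum function. Jensen's covering theorem~\cite[chapter~18]{Jech} asserts that if $0^\sharp$ does not exist, then every uncountable set of ordinals is contained in a constructible set of the same cardinality. Since $\lambda$ has at most $\lambda^+$ many constructible subsets, this has the following consequence.

\begin{lemma}\label{Lemma.Covering}
If $0^\sharp$ does not exist, then $u(\lambda,\aleph_1)\leq\lambda^+$ for every $\lambda>\aleph_1$.
\end{lemma}

\section{The size of a \Jonsson\ module}

We begin with the bound for arbitrary rings. Note that a finite ring $R$ has no \Jonsson\ modules. Indeed, its Jacobson radical $J$ is nilpotent, so for any infinite module $M$ the quotient $M/JM$ is a nonzero semisimple module. Thus $M$ has a simple quotient, which is finite, and the kernel is a proper submodule of size $|M|$.

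\begin{theorem}\label{Theorem.ModuleBound}
Suppose that $\gamma$ is an infinite cardinal and that every left ideal of the ring $R$ is generated by at most $\gamma$ elements. Then every \Jonsson\ $R$-module is generated by at most $\gamma^+$ elements. In particular, a \Jonsson\ module over any ring $R$ has size at most $|R|^+$.
\end{theorem}

The plan is to exhaust the module by two chains of different regular lengths, contrary to lemma~\ref{Lemma.Chain}. It is easy to find such chains inside the module. The next lemma spreads them over the whole module by mapping it into a union of injective modules. That unions of this kind are injective is the familiar observation underlying the Bass--Papp characterization of Noetherian rings~\cite[\S3]{Lam}. The sizes of the injective modules play no role, and this is why no cardinal arithmetic enters.

\begin{sublemma}\label{Lemma.Spread}
Suppose that $\theta$ is an infinite regular cardinal and that every left ideal of $R$ is generated by fewer than $\theta$ elements. If an $R$-module $M$ is not generated by fewer than $\theta$ elements, then $M$ is the union of a nondecreasing chain $\langle M_\alpha\mid\alpha<\theta\rangle$ of proper submodules.
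\end{sublemma}

\begin{proof}
By the hypothesis on $M$, we may recursively choose elements $b_\alpha\in M$ for $\alpha<\theta$ such that $b_\alpha$ is not in the submodule $B_\alpha$ generated by $\set{b_\xi\mid\xi<\alpha}$. We construct an increasing chain of injective modules $E_\alpha$, together with homomorphisms $f_\alpha:B_\alpha\to E_\alpha$, each extending the earlier ones, in such a way that
$$f_{\alpha+1}(b_\alpha)\notin E_\alpha.$$

Start with $E_0=0$. Given $E_\alpha$ and $f_\alpha$, use the injectivity of $E_\alpha$ to extend $f_\alpha$ to a homomorphism $g:B_{\alpha+1}\to E_\alpha$. Let $Q$ be an injective module containing $B_{\alpha+1}/B_\alpha$, and let $\pi:B_{\alpha+1}\to Q$ be the quotient map. Define
$$E_{\alpha+1}=E_\alpha\oplus Q\qquad\text{and}\qquad f_{\alpha+1}(b)=\bigl(g(b),\pi(b)\bigr),$$
identifying $E_\alpha$ with the first summand. Since $\pi$ vanishes on $B_\alpha$, this map extends $f_\alpha$, and since $\pi(b_\alpha)\neq0$, it sends $b_\alpha$ outside $E_\alpha$. At a limit stage $\alpha$, we have $B_\alpha=\bigcup_{\xi<\alpha}B_\xi$. Let $E_\alpha$ be any injective module containing $\bigcup_{\xi<\alpha}E_\xi$, and let $f_\alpha=\bigcup_{\xi<\alpha}f_\xi$.

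We claim that $E=\bigcup_{\alpha<\theta}E_\alpha$ is injective. Suppose that $I$ is a left ideal and that $h:I\to E$ is a homomorphism. Since $I$ is generated by fewer than $\theta$ elements and $\theta$ is regular, the range of $h$ is contained in some $E_\alpha$. As $E_\alpha$ is injective, $h$ extends to $R$, and the claim follows by Baer's criterion.

Consequently, the homomorphism $\bigcup_{\alpha<\theta}f_\alpha$, whose domain is a submodule of $M$, extends to a homomorphism $f:M\to E$. The submodules $M_\alpha=f^{-1}(E_\alpha)$ form a nondecreasing chain with union $M$, and each of them is proper because $b_\alpha\notin M_\alpha$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{Theorem.ModuleBound}]
Suppose that $M$ is a \Jonsson\ module that is not generated by $\gamma^+$ elements. Then lemma~\ref{Lemma.Spread} applies both with $\theta=\gamma^+$ and with $\theta=\gamma^{++}$. The members of the two resulting chains are proper submodules, and hence have size less than $|M|$. By lemma~\ref{Lemma.Chain}, the cofinality of $|M|$ is equal both to $\gamma^+$ and to $\gamma^{++}$, which is absurd.

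For the final assertion, we have seen that $R$ must be infinite, and so we may take $\gamma=|R|$. A module generated by at most $|R|^+$ elements then has size at most $|R|^+$.
\end{proof}

Thus, the only possible size for a large \Jonsson\ module is the regular cardinal $|R|^+$. For commutative rings, this is a case already excluded by Oman~\cite{Oman2009}. We include the short argument in order to have a complete proof.

\begin{theorem}\label{Theorem.NoLarge}
If $R$ is commutative or left Noetherian, then every \Jonsson\ $R$-module has size at most $|R|$.
\end{theorem}

\begin{proof}
Suppose that $M$ is a large \Jonsson\ module. Then $\rho=|R|$ is infinite, and $|M|=\rho^+$ by theorem~\ref{Theorem.ModuleBound}. In particular, $M$ is not finitely generated. If $R$ is left Noetherian, then lemma~\ref{Lemma.Spread} applies with $\theta=\omega$, and lemma~\ref{Lemma.Chain} gives $\cf(\rho^+)=\omega$, a contradiction.

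Suppose now that $R$ is commutative. Multiplication by $r\in R$ is an endomorphism of $M$, and either its kernel or its range has size $\rho^+$. So either $rM=0$ or $rM=M$. The elements of the second kind are closed under multiplication, and so the annihilator $P$ of $M$ is a prime ideal. We regard $M$ as a module over the domain $D=R/P$, each nonzero element of which acts surjectively.

The kernel of each nonzero element of $D$ is a proper submodule, and hence has size at most $\rho$. The torsion submodule $T$ is the union of these kernels, so $|T|\leq\rho$. The quotient $M/T$ is therefore a torsion-free divisible $D$-module of size $\rho^+$, that is, a vector space of size $\rho^+$ over the fraction field of $D$. Since this field has size at most $\rho$, a hyperplane of $M/T$ also has size $\rho^+$. Its preimage is a proper submodule of $M$ of size $\rho^+$, a contradiction.
\end{proof}

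This answers Oman's question. Some restriction on the ring is needed in theorem~\ref{Theorem.NoLarge}, as one sees already from Hartley's uncountable Artinian modules over countable rings~\cite{Hartley}, by passing to a minimal uncountable submodule. The following linear version of the usual unary \Jonsson\ algebra on $\rho^+$ (compare~\cite{KO}) shows directly that the bound $|R|^+$ is optimal in every cardinality.

\begin{theorem}\label{Theorem.Sharp}
For every infinite cardinal $\rho$, there is a ring of size $\rho$ having a \Jonsson\ module of size $\rho^+$.
\end{theorem}

\begin{proof}
Let $M$ be the vector space over the two-element field $\mathbb F_2$ with basis $\langle e_\alpha\mid\alpha<\rho^+\rangle$. For $\alpha<\rho^+$, choose pairwise distinct sets $Z_\alpha\subseteq\rho$ and surjections $g_\alpha:\rho\to\alpha+1$. Let $R$ be the free associative $\mathbb F_2$-algebra on generators $p_i$ and $q_i$ for $i<\rho$, acting on $M$ by
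$$p_ie_\alpha=\begin{cases}e_\alpha&\text{if }i\in Z_\alpha,\\ 0&\text{otherwise,}\end{cases}
\qquad\qquad q_ie_\alpha=e_{g_\alpha(i)}.$$
If $\alpha\neq\beta$, then one of the operators $p_i$ or $1-p_i$ fixes $e_\alpha$ and annihilates $e_\beta$. So if $e_\alpha$ occurs in the expansion of $m\in M$, a finite product of these diagonal operators sends $m$ to $e_\alpha$. Applying the $q_i$, we find that $e_\xi\in Rm$ for all $\xi\leq\alpha$. Every submodule is therefore spanned by an initial segment of the basis, and every proper submodule has size at most $\rho$.
\end{proof}

\section{\Jonsson\ semigroups}

We come now to McKenzie's theorem. In place of counting the ways in which an element can act on a principal ideal, we shall count the candidates for an invariant subset of that ideal. This replaces the continuum function by the numbers $u(\lambda,\theta)$.

\begin{theorem}\label{Theorem.Semigroups}
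Suppose that there is a \Jonsson\ semigroup of size $\kappa$ that is not a group. Then $\kappa$ has cofinality $\omega$, and it is a limit of singular cardinals $\lambda$ such that
$$u(\lambda,\theta)>\kappa\qquad\text{for every infinite cardinal }\theta<\lambda.$$
\end{theorem}

Throughout the proof, $S$ is a \Jonsson\ semigroup of size $\kappa$. A subset of $S$ is \emph{small} if it has size less than $\kappa$, and \emph{almost all} means all but a small set. We allow subsemigroups and ideals to be empty. Every subsemigroup, and in particular every left or right ideal, is either small or equal to $S$. As usual, $aS^1$ denotes $\{a\}\cup aS$.

The first lemma reduces matters to the case of countable cofinality. This reduction is essentially McKenzie's~\cite{McKenzie}, and the unboundedness assertion is an instance of a theorem of Kearnes and Oman on partial orders~\cite{KO}. We give a full proof of the form that we need.

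\begin{sublemma}\label{Lemma.Reduction}
If $S$ is not a group, then $\kappa$ is a singular cardinal of cofinality $\omega$. Furthermore, after replacing $S$ by its opposite semigroup if necessary, the cardinals $|aS|$ for $a\in S$ are less than $\kappa$ and have supremum $\kappa$.
\end{sublemma}

\begin{proof}
Each right ideal $aS$ is either small or equal to $S$. The elements $a$ of the first kind form a subsemigroup, as do those of the second kind, and one of these two subsemigroups has size $\kappa$. So all elements are of the same kind. The same is true for the left ideals $Sa$. A semigroup in which $aS=S=Sa$ for all $a$ is a group, and so by symmetry we may assume that every $aS$ is small.

Next, observe that $S^2=S$, since if $s$ were not a product, then $S\setminus\{s\}$ would be a subsemigroup. It follows that for each $s\in S$, the right ideal
$$N_s=\set{c\in S\mid s\notin cS}$$
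is proper, and hence small. In other words, $s\in cS$ for almost all $c$. Symmetrically, $s\in Sc$ for almost all $c$.

Let us show that $\kappa$ is singular. Suppose that it is regular, allowing $\kappa=\omega$. Then every small set is contained in both $cS$ and $Sc$ for almost all $c$. Given $a\in S$, choose $c$ with $aS^1\subseteq Sc$. Since $cS$ is small, the map $x\mapsto cx$ is constant on a set $X$ of size $\kappa$. All elements of $X$ therefore induce the same transformation $g$ of $aS^1$ by right multiplication. As $X$ generates $S$, the transformations of $aS^1$ induced by elements of $S$ form the semigroup $G=\set{g^n\mid n\geq1}$. From $S^2=S$ we obtain $g=g^k$ for some $k\geq2$, and so $G$ is a group. It follows that
\begin{equation}\label{Equation.Minimal}
bS=aS\qquad\text{whenever }a\in S\text{ and }b\in aS.
\end{equation}
Now fix any $a$, any $b\in aS$ and any $s\notin aS$, and choose $d$ with $b,s\in dS$. By~(\ref{Equation.Minimal}) we have $aS=bS=dS$, contrary to $s\in dS\setminus aS$. So $\kappa$ is singular.

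We show next that the cardinals $|aS|$ are unbounded in $\kappa$. Otherwise, they are all at most some $\mu$ with $\cf(\kappa)\leq\mu<\kappa$. Choose distinct elements $b_\xi\in S$ for $\xi<\mu^+$, and let
$$I_\alpha=\bigcap_{\alpha\leq\xi<\mu^+}N_{b_\xi}\qquad\text{for }\alpha<\mu^+.$$
These small sets form a nondecreasing chain. Their union is $S$, because each $aS$ contains at most $\mu$ of the elements $b_\xi$. Lemma~\ref{Lemma.Chain} now gives $\cf(\kappa)=\mu^+$, contrary to the choice of $\mu$.

It remains to compute the cofinality. We claim that for every $s\in S$, there is $c\in S$ such that $s\in rcS$ for almost all $r$. To see this, let
$$J=\set{a\in S\mid |aS|\leq|N_s|}.$$
This is a two-sided ideal, since $abS\subseteq aS$ and $|baS|\leq|aS|$. It contains the right ideal $N_s$, and it is proper by the previous paragraph. As $S^2=S$, there is $c$ with $Sc\not\subseteq J$. The left ideal $\set{r\mid rc\in J}$ is then proper, and hence small. So for almost all $r$ we have $rc\notin N_s$, which proves the claim.

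Suppose that $\cf(\kappa)>\omega$. Starting from an arbitrary $s_0\in S$, use the claim to choose $s_1,s_2,\ldots$ so that, for each $n$, we have $s_n\in rs_{n+1}S$ for almost all $r$. A countable union of small sets is small, so almost all $r$ satisfy these conditions simultaneously. Let $Y=\bigcup_ns_nS^1$. Then almost all $r$ belong to
$$T=\set{r\in S\mid Y\subseteq rY}.$$
But $T$ is a subsemigroup, since $Y\subseteq rY\subseteq rr'Y$ for $r,r'\in T$. Hence $T=S$, and in particular $s_0\in rS$ for every $r$. As $s_0$ was arbitrary, we conclude that $rS=S$ for every $r$, whereas $rS$ is small. So $\cf(\kappa)=\omega$.
\end{proof}

The second lemma is the step that takes the place of the \GCH.

\begin{sublemma}\label{Lemma.Invariant}
Suppose that $\kappa$ is singular of cofinality $\omega$ and that $A$ is a right ideal of $S$. Let $\mathcal F$ be a family of at most $\kappa$ subsets of $A$ such that, for any countably many functions from $A$ to $A$, some member of $\mathcal F$ is closed under all of them. Then some member of $\mathcal F$ is a right ideal of $S$.
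\end{sublemma}

\begin{proof}
For $Y\in\mathcal F$, the set
$$T_Y=\set{x\in S\mid Yx\subseteq Y}$$
is a subsemigroup of $S$. It suffices to find $Y$ for which $T_Y$ has size $\kappa$, since then $T_Y=S$.

Fix an increasing sequence of infinite cardinals $\kappa_n<\kappa$ with supremum $\kappa$, and write $\mathcal F$ as the union of a nondecreasing sequence of families $\mathcal F_n$ with $|\mathcal F_n|\leq\kappa_n$. The set
$$U_n=\bigcup\set{T_Y\mid Y\in\mathcal F_n\text{ and }|T_Y|\leq\kappa_n}$$
has size at most $\kappa_n$, and so we may choose $x_n\in S\setminus U_n$. By hypothesis, there is $Y\in\mathcal F$ closed under each of the functions $y\mapsto yx_n$. That is, $x_n\in T_Y$ for all $n$. For all sufficiently large $n$ we have $Y\in\mathcal F_n$, and since $x_n\notin U_n$, it must be that $|T_Y|>\kappa_n$. So $|T_Y|=\kappa$, as desired.
\end{proof}

\begin{proof}[Proof of theorem~\ref{Theorem.Semigroups}]
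Suppose that $S$ is not a group. By lemma~\ref{Lemma.Reduction}, the cardinal $\kappa$ is singular of cofinality $\omega$, and we may assume that the sizes of the principal right ideals are less than $\kappa$ and unbounded in $\kappa$. So it is enough to consider an uncountable principal right ideal $A=aS^1$, and to prove that $\lambda=|A|$ is singular and satisfies $u(\lambda,\theta)>\kappa$ for all infinite $\theta<\lambda$.

No proper subset of $A$ containing $a$ is a right ideal. Consequently, no family of such subsets can satisfy the hypothesis of lemma~\ref{Lemma.Invariant}. Identify the set $A$ with $\lambda$, in such a way that $a$ corresponds to $0$.

If $\lambda$ were regular, then the nonempty proper initial segments of $\lambda$ would form such a family. Indeed, there are only $\lambda<\kappa$ of them, and since $\lambda$ is regular and uncountable, any countably many functions on $\lambda$ have a common closure point strictly between $0$ and $\lambda$. So $\lambda$ is singular.

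Finally, suppose that $u(\lambda,\theta)\leq\kappa$ for some infinite $\theta<\lambda$. By theorem~\ref{Theorem.Shelah}, there is a stationary subset of $[\lambda]^{\leq\theta}$ of size at most $\kappa$. Let $\mathcal F$ consist of those of its members that contain $0$. These are proper subsets of $\lambda$, and by stationarity, any countably many functions on $\lambda$ have a common closed set in $\mathcal F$. So $\mathcal F$ is again a family of the kind that we have excluded.
\end{proof}

The last two statements of the main theorems are included in the following consequence.

\begin{theorem}\label{Theorem.Groups}
Each of the following implies that every \Jonsson\ semigroup of size $\kappa$ is a group.
\begin{enumerate}
 \item $\kappa$ is not a limit of singular cardinals.
 \item $0^\sharp$ does not exist.
 \item $\lambda^{\aleph_0}\leq\kappa$ for every $\lambda<\kappa$.
 \item The proper forcing axiom holds, or there is a strongly compact cardinal below $\kappa$.
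\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that there is a counterexample of size $\kappa$. By theorem~\ref{Theorem.Semigroups}, the cardinal $\kappa$ is a limit of singular cardinals, so (1) fails. Moreover, there is a singular $\lambda<\kappa$ for which both $u(\lambda,\aleph_0)$ and $u(\lambda,\aleph_1)$ exceed $\kappa$. Since $\lambda^+<\kappa$, lemma~\ref{Lemma.Covering} shows that (2) fails. Since $u(\lambda,\aleph_0)\leq\lambda^{\aleph_0}$, statement (3) fails as well.

Under the proper forcing axiom, $\mu^{\aleph_0}=\mu$ for every regular $\mu\geq\aleph_2$, by a theorem of Viale~\cite{Viale}. The same equation holds for every regular $\mu$ above a strongly compact cardinal, by a theorem of Solovay~\cite[chapter~20]{Jech}. So if (4) held, there would be such a $\mu$ between $\lambda$ and $\kappa$, and we would have $\lambda^{\aleph_0}\leq\mu<\kappa$. Hence (4) also fails.
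\end{proof}

In particular, McKenzie's conclusion holds in \ZFC\ for all cardinals below $\aleph_{\omega^2}$. It holds for all cardinals in every set-forcing extension of $L$, whatever the continuum function there may be.

\section{Questions}

The main problem left by this work is whether the remaining case for semigroups can actually occur.

\begin{question}
Is it provable in \ZFC\ that every \Jonsson\ semigroup is a group?
\end{question}

The first cardinal that our results do not cover is $\aleph_{\omega^2}$. By theorem~\ref{Theorem.Semigroups}, a counterexample there would require infinitely many $n$ such that $u(\aleph_{\omega\cdot n},\theta)>\aleph_{\omega^2}$ for all infinite $\theta<\aleph_{\omega\cdot n}$.

For modules, the possible cardinalities are now known, but we do not know which rings attain the upper bound.

\begin{question}
Which rings have a large \Jonsson\ module? Can such a ring satisfy a polynomial identity?
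\end{question}

Lastly, the bound $\rho^+$ is now established for modules as well as for algebras with a distributive lattice of subalgebras. Varieties of modules and varieties of unary algebras are residually small, and so it is natural to ask whether DuBeau's theorem~\cite{DuBeau} on such varieties can be strengthened to match.

\begin{question}
Does every \Jonsson\ algebra in a residually small variety, in a language of infinite size $\rho$, have size at most $\rho^+$?
\end{question}

\end{document}
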